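# Asymptotics of the boundary layer at a rear stagnation point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large time behavior of the Navier–Stokes flow that develops at a rear stagnation point after an impulsive start. The plane problem goes back to Proudman and Johnson (1962), and has been studied by formal and numerical methods. We treat the plane case and all three-dimensional cases. We prove a uniform description of the solution on a viscous scale and on one or two inviscid scales, and an expansion of the thickness of the layer with explicit constants. The limiting flow at the wall changes discontinuously when the ratio of the two strain rates passes through $1/3$.

## 1 Introduction and main results

Fix $a\in(-1,1]$, and set $a_1=1$, $a_2=a$ and $k=1+a$. We study, for $y>0$, $t>0$ and $i=1,2$, the system
$$
\partial_tu_i+f\,\partial_yu_i=\partial_y^2u_i+u_i^2-a_i^2,\qquad f=\int_0^y(u_1+u_2)\,dy', \tag{1}
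$$
with
$$
u_i(0,t)=0,\qquad u_i(y,0)=a_i. \tag{2}
$$
The field $(-x_1u_1,-x_2u_2,f)$ is then an exact solution of the Navier–Stokes equations in the half space $y>0$, with no slip at the wall and a pressure of the form $p_0(y,t)-\frac12(x_1^2+a^2x_2^2)$. At $t=0$ it is the potential flow $(-x_1,-ax_2,ky)$, which leaves the wall. By scaling, every linear potential flow that leaves the wall, with any viscosity, reduces to this case. The flow is plane for $a=0$ and axisymmetric for $a=1$.

It is convenient to write $u_i=a_i(1-2w_i)$ and $\mathcal D=\partial_t+f\partial_y-\partial_y^2$. Then
$$
\mathcal Dw_i=2a_iw_i(1-w_i),\qquad f=ky-2\int_0^y(w_1+aw_2)\,dy', \tag{3}
$$
with $w_i(0,t)=\frac12$ and $w_i(y,0)=0$. By a solution we mean a classical solution of (3) with values in $[0,1]$ that is continuous up to the boundary, except at $y=t=0$. The displacement thickness of the layer is
$$
\delta(t)=\int_0^\infty(1-u_1)\,dy=2\int_0^\infty w_1\,dy .
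$$

For $a=0$, Proudman and Johnson [13] argued that viscosity becomes negligible away from the wall, and that $u_1\approx1-2\exp(-Kye^{-t})$ there for some constant $K$. Near the wall they expected the steady flow at a *forward* stagnation point. Robins and Howarth [14] extended the expansion and found $K\approx3.51$ numerically. Van Dommelen and Shen [15] then observed that this theory disagrees with later computations. They showed, by formal asymptotics, that the exponentially small vorticity above the layer eventually controls its growth and produces logarithmic terms. This is the mechanism that we justify. The axisymmetric and three-dimensional problems were studied formally by J. A. Howarth [9, 10].

The rigorous work known to us concerns other questions: global existence between two walls [1], and finite time blow-up of the plane equation for other initial data [2, 4, 12]. We know of no earlier proof of the growth rate of $\delta$, of the outer profile, or of convergence at the wall, for any value of $a$.

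We now explain how the result depends on $a$. Consider a distant fluid particle. It rises like $e^{kt}$, while $w_i$ varies along it like $e^{2a_it}$, starting from a very small value that is common to both components. At some time $t_1$ the function $w_1$ becomes of order one, and $u_1$ reverses. The particle then descends like $e^{-(1-a)t}$, and would reach the wall at time $2t_1/(1-a)$. If $a>0$, the second component reverses at time $t_1/a$. This happens before the particle is back at the wall precisely if $a>1/3$. We therefore set
$$
c=\begin{cases}-a,&-1<a\le1/3,\\ \phantom{-}a,&1/3<a\le1,\end{cases} \tag{4}
$$
and expect that $(u_1,u_2)\approx(-U,-cV)$ near the wall, where
$$
U''+GU'+1-U^2=0,\qquad V''+GV'+c(1-V^2)=0,\qquad G=\int_0^y(U+cV), \tag{5}
$$
with $U(0)=V(0)=0$ and $U(\infty)=V(\infty)=1$. For $c=0$ this is the Hiemenz flow, and $V$ is to be omitted. For $c>0$ it is the nodal attachment flow of L. Howarth [11], and for $c<0$ the saddle attachment flow of Davey [3]. See [6] for existence theory of such steady problems, and [7] for non-uniqueness in three-dimensional similarity flows. The relevant solution of (5) is singled out in Proposition 4 below.

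The outer profiles are the decreasing functions $W_1,W_2,W_3\colon[0,\infty)\to(0,1]$ that are inverse to
$$
\eta_1(w)=-\log w,\qquad \eta_2(w)=w-1-\log w,\qquad \eta_3(w)=\frac1w-1+\log w .
$$
Our main result is the following.

**Theorem 1.** *Let $a\in(-1,1]$. Let $n=1$ if $a<1$ and $n=2$ if $a=1$. The problem (1), (2) has a unique solution, and as $t\to\infty$,*
$$
\delta(t)=\frac{e^{kt}}{n\sqrt k}\Big(t-\frac14\log(8\pi t)+\frac n2+O(t^{-1/8})\Big)^{-1/2}. \tag{6}
$$
*Let $c$ be given by (4), and let $U,V$ be as in Proposition 4. Then, uniformly in $y\ge0$,*
$$
u_1(y,t)=-U(y)+2-2W_n\big(2\sqrt{kt}\,e^{-kt}y\big)+o(1), \tag{7}
$$
$$
u_2(y,t)=\begin{cases}aV(y)+o(1),&a\le1/3,\\[2pt] -aV(y)+2a-2aW_3\big(2\sqrt{akt}\,e^{-(3a-1)t}y\big)+o(1),&1/3<a<1,\end{cases} \tag{8}
$$
*and $u_2=u_1$ if $a=1$. Moreover $(u_1,u_2)\to(-U,-cV)$ in $C^1$ on bounded intervals.*

**Remark 2.** For $a=0$ the theorem confirms the profile and the wall layer of [13], but shows that their constant $K$ does not exist. It has to be replaced by $2e^t/\delta(t)\sim2\sqrt t$. Without its error term, (6) gives this quantity the value $3.5$ at $t\approx3.7$.

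**Remark 3.** The theorem concerns exact solutions of infinite energy, and makes no statement about the flow past a finite body. We have not compared our formulas term by term with the expansions in [9, 10, 15], and we claim no priority at the formal level.

Section 2 outlines the proof. Section 3 introduces the approximations on the different scales, and Section 4 gives the consequences for the reversed flow. The estimates are proved in Section 5 and assembled in Section 6. The Appendix contains the uniqueness theorem for the wall layer.

## 2 Strategy of the Proof

Let $Y(z,t)$ be the height of the particle that starts at $z$, so that $\partial_tY=f(Y,t)$ and $Y(z,0)=z$. We call $z$ the label of the particle. The stretching factor $J=\partial_zY$ satisfies
$$
\partial_t\log J=f_y=k-2w_1-2aw_2,\qquad |f_y|\le2. \tag{9}
$$
We write $L_i(z,t)$ for the value of $\log\frac{w_i}{1-w_i}$ on the particle $z$.

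A particle with a large label passes through three stages. Up to time $\log^2z$ it lies in the Gaussian tail of the layer, where (3) is almost linear. We compute this tail, together with its logarithmic derivative. From then on, and as long as $J\ge z^{12}$, neighboring particles are too far apart for diffusion to matter, and $w_i$ follows the logistic equation. A similar reduction is used in [5] for KPP equations with slowly decaying data. Finally the particle returns to the wall. In this last stage we only prove signs and decay bounds. They suffice, because the system has only one solution that is defined for all times and obeys these bounds.

We use the maximum principle and the standard local estimates for scalar parabolic equations [8]. The letters $C$ and $\gamma$ denote large and small positive constants. In Sections 3 to 6 they depend only on $a$.

## 3 Asymptotic Expansion

### 3.1 Equation for the tail

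Far from the wall we use the variable
$$
\xi=e^{-kt}y+D(t),\qquad D(t)=2\int_0^te^{-kt'}\int_0^\infty(w_1+aw_2)\,dy\,dt'.
$$
The integrals converge, see Section 5.1. With $\sigma(t)=(1-e^{-2kt})/2k$, equation (3) becomes, for $\xi>D(t)$,
$$
\partial_tw_i+m\,\partial_\xi w_i=\sigma'\partial_\xi^2w_i+2a_iw_i(1-w_i),\qquad m=2\int_\xi^\infty(w_1+aw_2)\,d\xi'. \tag{10}
$$
Dropping the quadratic terms suggests that $w_i\approx e^{2a_it}\Theta$ in the tail, where
$$
\Theta(\xi,t)=\tfrac12\operatorname{erfc}\frac{\xi}{2\sqrt{\sigma(t)}}
$$
solves $\Theta_t=\sigma'\Theta_{\xi\xi}$. Since $\sigma$ is bounded, $\Theta$ tends to $g(\xi)=\frac12\operatorname{erfc}(\xi\sqrt{k/2})$ as $t\to\infty$. For large $z$,
$$
g(z)=\frac{e^{-kz^2/2}}{z\sqrt{2\pi k}}\big(1+O(z^{-2})\big),\qquad \kappa(z):=-\frac{g'(z)}{g(z)}=kz+\frac1z+O(z^{-3}). \tag{11}
$$

### 3.2 Equation for the outer flow

Without diffusion, (3) and (9) lead to the approximations $L_i\approx\log P_i$ and $J\approx J_0$, where
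$$
P_i(z,t)=e^{2a_it}g(z),\qquad J_0=\frac{e^{kt}}{(1+P_1)(1+P_2)} .
$$
We record some properties of these explicit functions. First,
$$
P_2J_0\le e^{(3a-1)t}. \tag{12}
$$
Let $t_1(z)=-\frac12\log g(z)\sim kz^2/4$. The function $\log J_0$ is concave in $t$, and
$$
\log J_0=kt-2(t-t_1)_+-2(at-t_1)_++O(1).
$$
For large $z$, let $T(z)$ be the last time at which $J_0=z^{12}$. Then $J_0\ge z^{12}$ for $\log^2z\le t\le T(z)$, and
$$
T(z)=\beta t_1(z)+O(\log z),\qquad \beta=\begin{cases}2/(1-a),&a\le1/3,\\ 4/(1+a),&a>1/3.\end{cases} \tag{13}
$$
Note that $\beta>1$, and that $a\beta>1$ if $a>1/3$. For $t\ge t_1(z)$ we have
$$
\partial_z\log J_0\ge\kappa(z)/2. \tag{14}
$$
By the implicit function theorem, $T$ is therefore continuous and increasing for large $z$. We denote its inverse by $\zeta(t)$. It is of order $\sqrt t$.

### 3.3 Equation for the wall layer

Near the wall we set $G=-f$ and
$$
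E=2(1-w_1),\qquad X=\begin{cases}2w_2,&a\le1/3,\\ 2(1-w_2),&a>1/3.\end{cases}
$$
Thus $u_1=-(1-E)$ and $u_2=-c(1-X)$. The functions $F=E$ and $F=X$ solve
$$
F_t=F_{yy}+GF_y-bF(2-F), \tag{15}
$$
with $b=1$ and $b=c$ respectively, and
$$
G=\int_0^y(1+c-E-cX)\,dy',\qquad E(0,t)=X(0,t)=1. \tag{16}
$$
If $c=0$, then $X$ is omitted here and below. We call a solution of (15), (16) *admissible* if it is defined for all $y\ge0$ and $t\in\mathbf R$, if $(1+y)^2(E+X)$ is bounded, and if
$$
0\le E\le1,\qquad 0\le X\le1\ \text{ for }c>0,\qquad E\le X\le2\ \text{ for }c<0 .
$$

**Proposition 4.** *For every $c\in[-1/3,1]$ there is exactly one admissible solution. It does not depend on $t$. The functions $U=1-E$ and $V=1-X$ solve (5), and their derivatives are positive on $[0,\infty)$.*

Existence is obtained in Section 6. The other assertions are proved in the Appendix.

## 4 The Reversed Flow

Theorem 1 and the positivity of $U'(0)$ and $V'(0)$ give the following description of the skin friction $(-x_1\partial_yu_1,-x_2\partial_yu_2)|_{y=0}$ and of the region of reversed flow.

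**Corollary 5.** *The skin friction converges to the field $(U'(0)x_1,\ cV'(0)x_2)$. This field has a saddle at the origin if $0<a\le1/3$, and a node if $a<0$ or $a>1/3$. For large $t$ the function $u_1(\cdot,t)$ changes sign, and all its positive zeros satisfy*
$$
y=\big(\eta_n(\tfrac12)+o(1)\big)\frac{e^{kt}}{2\sqrt{kt}} .
$$
*If $1/3<a<1$, then $u_2(\cdot,t)$ also changes sign, and all its positive zeros satisfy*
$$
y=(1-\log2+o(1))\frac{e^{(3a-1)t}}{2\sqrt{akt}} .
$$

## 5 The Equation for $w$

### 5.1 Existence and first bounds

**Lemma 6.** *Equation (3) has a unique solution. It satisfies $m\ge0$, $0\le D(t)\le Ct^{3/2}$, and*
$$
e^{-2t}\Theta(\xi,t)\le w_2\le w_1\le e^{2t}\Theta(\xi-D(t),t). \tag{17}
$$
*If $a\le0$ then $w_2\le\frac12$, and if $a=1$ then $w_2=w_1$.*

**Proof.** Consider the closed convex set of continuous functions $f$ on $[0,\infty)^2$ that vanish at $y=0$ and are $2$-Lipschitz in $y$, with the topology of locally uniform convergence. For such an $f$, each scalar equation in (3) has a unique solution with values in $[0,1]$, and the second formula in (3) defines a new element of the set. The $w_i$ are bounded, and they are locally Hölder continuous away from the corner, uniformly in $f$. The map is therefore continuous with relatively compact range. The Schauder–Tychonoff theorem gives a fixed point, which is classical by local regularity.

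Now take any solution. The inequality $w_2\le w_1$ and the last two assertions follow by comparison. Hence $w_1+aw_2\ge0$ and $f\le ky$. Consequently $e^{2t}\Theta(e^{-kt}y,t)$ is a supersolution, which is the upper bound in (17). Since $\Theta\le e^{-\xi^2/4\sigma}$ for $\xi\ge0$,
$$
0\le D'(t)\le4\int_0^\infty\min\{1,e^{2t-\xi^2/4\sigma}\}\,d\xi\le C\sqrt t .
$$
Since $m\ge0$ and $\Theta(D(t),t)\le\frac12$, the function $e^{-2t}\Theta$ is a subsolution of (10). This is the lower bound.

Finally, (17) and the local gradient estimate show that $\|\partial_yw_i\|_{L^1}$ is bounded on bounded time intervals. The differences $\psi_i=w_i-\tilde w_i$ of two solutions vanish at the wall and satisfy
$$
|\mathcal D\psi_i|\le2|\psi_i|+2\big(\|\psi_1\|_{L^1}+\|\psi_2\|_{L^1}\big)|\partial_y\tilde w_i| .
$$
As $|f_y|\le2$, Gronwall's inequality in $L^1$ gives $\psi_i=0$. ∎

### 5.2 The linear stage

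**Proposition 7.** *Let $\Lambda$ be large and $\tau=\log^2\Lambda$. There are smooth functions $\ell_1,\ell_2$, depending on $\Lambda$ and equal if $a=1$, such that*
$$
|\ell_i-\log g|+|\ell_i'+\kappa|\le C\Lambda^{-5/4}\quad\text{on }[\Lambda-3,\Lambda+3], \tag{18}
$$
*and such that on the particles with $|z-\Lambda|\le2$, at time $\tau$,*
$$
\xi=z+O(\Lambda^{-6}),\qquad L_i=2a_i\tau+\ell_i(z)+O(\Lambda^{-5}),\qquad \log J=k\tau+O(\Lambda^{-5}). \tag{19}
$$

**Proof.** Set $s=\Lambda^{-3/2}$, $\lambda=k\Lambda$, $\varepsilon=\exp(-\Lambda^{1/3})$ and $v=e^{-2a_it}w_i$. Let $H$ be the bounded solution of $H_t=\sigma'H_{\xi\xi}$ on $\mathbf R\times[s,\infty)$ which at time $s$ equals $v$ for $\xi\ge D(s)$ and $\Theta$ for $\xi<D(s)$. By (17),
$$
e^{-4s}\Theta(\xi,t)\le H(\xi,t)\le e^{4s}\Theta(\xi-D(s),t). \tag{20}
$$
We define $\ell_i=\log H(\cdot,\tau)$.

We first prove (18). We may replace $g$ by $\Theta(\cdot,\tau)$, because $e^{-2k\tau}$ is smaller than any power of $1/\Lambda$. Since $\Lambda D(s)\le C\Lambda^{-5/4}$, (20) gives $H/\Theta=1+O(\Lambda^{-5/4})$ for $t=\tau$ and $|\xi-\Lambda|\le4$. For the derivative, let
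$$
\omega=\exp\frac{\xi^2}{4(\sigma(\tau)-\sigma(s))},\qquad N=\omega\,(H-e^{-4s}\Theta)(\cdot,\tau),\qquad \Omega=\omega\,\Theta(\cdot,\tau).
$$
By the heat kernel formula, $N$ is the Laplace transform of a positive measure, and so it is convex. For $|\xi-\Lambda|\le4$ we have $0\le N\le C\Lambda^{-5/4}\Omega$ and $(\log\Omega)'=O(\Lambda s+1/\Lambda)=o(1)$. Convexity gives $|N'|\le C\Lambda^{-5/4}\Omega$ for $|\xi-\Lambda|\le3$. Since $H/\Theta=e^{-4s}+N/\Omega$, (18) follows.

Next we compare $v$ with $H$. In the region
$$
Q=\{0<t\le\tau,\ \xi\ge\lambda\sigma(\max\{t,s\})\}
$$
we have $D(t)\le\xi/2$ and $\xi^2/\sigma(t)\ge\gamma\Lambda^{1/2}$. By (17) and (20), the functions $w_1$, $w_2$, $v$, $m$ and (for $t\ge s$) $H$ are at most $\varepsilon$ in $Q$.

The function $e_\lambda=\exp(-\lambda\xi+\lambda^2\sigma(t))$ solves the same equation as $H$. It dominates $\Theta$, and it equals $1$ on the curve $\xi=\lambda\sigma(t)$. Hence $H\le2e_\lambda$, and the heat kernel formula gives $|H_\xi|\le C(\Lambda+(t-s)^{-1/2})e_\lambda$. For $t>s$ the difference $r=v-H$ therefore satisfies in $Q$
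$$
|r_t+mr_\xi-\sigma'r_{\xi\xi}+2a_iw_ir|=|mH_\xi+2a_iw_iH|\le C\varepsilon\big(\Lambda+(t-s)^{-1/2}\big)e_\lambda .
$$
It vanishes at $t=s$, and $|r|\le\varepsilon$ on the lateral boundary. By the maximum principle $|r|\le B(t)e_\lambda$, where
$$
B'=\varepsilon(\lambda+2)B+C\varepsilon\big(\Lambda+(t-s)^{-1/2}\big),\qquad B(s)=\varepsilon .
$$
Thus $B(\tau)\le C\varepsilon\Lambda\tau$. For $|\xi-\Lambda|\le3$, (11) gives $e_\lambda(\xi,\tau)\le C\Lambda g(\xi)$. So $v=H\,(1+O(\varepsilon\Lambda^3))$ there, at time $\tau$.

Particles move according to $\dot\xi=m\ge0$, and $\lambda\sigma\le\Lambda/2$. Those with $|z-\Lambda|\le2$ therefore stay in $Q$ up to time $\tau$. Hence $\xi=z+O(\varepsilon\tau)$ and, by (9), $\log J=k\tau+O(\varepsilon\tau)$. This proves (19). ∎

### 5.3 The inviscid stage

The following lemma lets us neglect diffusion without estimating any derivative of $J$.

**Lemma 8.** *Let $\psi\le1$ satisfy $\mathcal D\psi=q\psi$ with $|q|\le2$. Suppose that $R\le Y(z,t_0)$, that $\varepsilon\ge0$, and that $\psi(y,t_0)\le\varepsilon$ for $|y-Y(z,t_0)|\le R$. Then*
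$$
\psi(Y(z,t),t)\le e^2\varepsilon+2e^3\exp(-R/e^2)\qquad\text{for }t_0\le t\le t_0+1 .
$$

**Proof.** Let $x=y-Y(z,t)$, $\mu=e^{2(t-t_0-1)}\le1$, and
$$
\Psi=e^{2(t-t_0)}\varepsilon+e^{3(t-t_0)}\frac{\cosh\mu x}{\cosh(R/e^2)} .
$$
Since $|f_y|\le2$, we have $x\,(\partial_t+f\partial_y)(\mu x)\ge0$, and so $\mathcal D\Psi\ge2\Psi$. On the two particles that start at $x=\pm R$ we have $\mu|x|\ge R/e^2$, and so $\Psi\ge1$. The maximum principle between these particles gives $\psi\le\Psi$. ∎

**Proposition 9.** *Let $\Lambda$, $\tau$ and $\ell_i$ be as in Proposition 7. For $|z-\Lambda|\le1$ and $\tau\le t\le T(z)$,*
$$
L_i=2a_it+\ell_i(z)+O(\Lambda^{-5}), \tag{21}
$$
$$
\log J=kt-\sum_{i=1}^2\log\big(1+e^{2a_it+\ell_i(z)}\big)+O(\Lambda^{-3}). \tag{22}
$$

**Proof.** Fix $z$. We have $T(z)\le C\Lambda^2$, and $J_0(z,t)\ge z^{12}$ on $[\tau,T(z)]$ by concavity. Let $w_i^\pm(t)$ be the solutions of $\dot w=2a_iw(1-w)$ with
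$$
\log\frac{w_i^\pm}{1-w_i^\pm}=2a_it+\ell_i(z)\pm C_0\Lambda^{-5}.
$$
For integers $0\le j\le T(z)+1$ let
$$
I_j=\{z':|z'-z|\le\Lambda^{-6}-j\Lambda^{-9}\},\qquad \varepsilon_j=e^{3j}\exp(-\Lambda^{5/2}).
$$
We claim that
$$
w_i^--\varepsilon_j\le w_i\le w_i^++\varepsilon_j \tag{23}
$$
on the particles with labels in $I_j$, for $\tau\le t\le\min\{\tau+j,T(z)\}$. For $j=0$ this follows from (19) and $\ell_i'=O(\Lambda)$, if $C_0$ is large.

Assume (23) for some $j$ with $t_0=\tau+j<T(z)$. Integrating (9) over a time at most $C\Lambda^2$, we obtain (22) on $I_j$ up to time $t_0$. In particular $J(\cdot,t_0)\ge\Lambda^{12}/2$ on $I_j$. Hence, for $z'\in I_{j+1}$, all points within distance $R=\Lambda^3/2$ of $Y(z',t_0)$ have labels in $I_j$. Lemma 8, applied to $w_i-w_i^+$ and to $w_i^--w_i$, gives (23) for $j+1$.

All the sets $I_j$ contain $z$. Moreover $w_i^\pm$ and $1-w_i^\pm$ are at least $e^{-C\Lambda^2}$, and $\varepsilon_je^{C\Lambda^2}$ is smaller than any power of $1/\Lambda$. Therefore (23) implies (21), and (22) follows from (9). ∎

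Taking $\Lambda=z$ we obtain, uniformly for $\log^2z\le t\le T(z)$,
$$
L_i=\log P_i+o(1),\qquad J=(1+o(1))J_0\qquad\text{as }z\to\infty. \tag{24}
$$
At a given large time $t$, this covers the labels $\zeta(t)\le z\le e^{\sqrt t}$.

### 5.4 The return to the wall

**Proposition 10.** *For large $t$, the particles with labels at most $\zeta(t)+1$ satisfy*
$$
w_1\ge\tfrac12,\qquad w_2\ge\tfrac12\ \text{ if }a>\tfrac13,\qquad 1-w_1-w_2\le e^{-\gamma t}\ \text{ if }a>0, \tag{25}
$$
*and $f_y\le2e^{-\gamma t}$. Furthermore,*
$$
Y(\zeta(t),t)\le t^7,\qquad Y(\zeta(t)+1,t)\ge t^9. \tag{26}
$$

**Proof.** Let $z=\zeta(t)+1$, $\tau=\log^2z$ and $t_1=t_1(z)$. Then $t\le T(z)$, and $t=\beta t_1+O(z)$ by (13). We work between the wall and the particle $z$, at times $t'\in[\tau,t]$.

Let $a_i>0$, and let $w^-(t')$ be the logistic solution with
$$
\log\frac{w^-}{1-w^-}=2a_i(t'-\tau)-3\tau+\log g(z).
$$
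By (17) and (19) we have $w_i\ge w^-$ at time $\tau$. By (24) we have $w_i\ge w^-$ on the particle $z$. The function $\min\{\frac12,w^-\}$ is a subsolution, so it lies below $w_i$ throughout. Thus $w_i\ge\frac12$ for $t'\ge t_1/a_i+z$. Since $\beta>1$, and $a\beta>1$ for $a>1/3$, this proves the first two claims.

Let $a>0$ and $\chi=1-w_1-w_2$. For $t'\ge t_1+z$,
$$
\mathcal D\chi\le-2w_1(1-w_1)\le-\chi .
$$
At the wall $\chi=0$, and on the particle $z$ we have $\chi\le1-w_1\le2e^{-2(t'-t_1)}$. Hence $\chi\le e^{-(t'-t_1-z)}$, which gives the third claim.

The bound on $f_y$ follows for $a>0$ from $f_y=(1-a)(1-2w_1)+2a\chi$. For $a\le0$ it follows from $u_1\le0$ and $u_2\le0$.

This bound applies to a particle with a large label $z'$ at all times after $T(z')$. By (9) and (24), $J(z',t)\le Cz'^{12}$ at those times. For labels in a bounded set it applies after a fixed time, and $J$ stays bounded. Hence $Y(\zeta,t)\le C\zeta^{13}\le t^7$. The second inequality in (26) follows from (24) and (14), which give $J\ge e^{\gamma\sqrt t}$ on $[\zeta+\frac12,\zeta+1]$. ∎

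The next proposition connects the inviscid region with the wall layer. We use the following inequality, which is checked by differentiation. If $x=y-y_*\ge3$ and $G\ge\frac23x+1$, then
$$
\big(\partial_y^2+G\partial_y+\tfrac23\big)x^{-p}\le-\tfrac23(p-1)\,x^{-p},\qquad p=1,2. \tag{27}
$$

**Proposition 11.** *As $t\to\infty$, we have $E+X\le C(1+y)^{-2}+o(1)$ uniformly for $0\le y\le t^8$.*

**Proof.** Let $R=t^8$, and consider times $t'\in[t/2,t]$. By (26), the point $y=R$ has a label $z\in[\zeta(t'),\zeta(t')+1]$. So Proposition 10 applies on $[0,R]$, and $G\ge-o(1)$ there.

Let first $F=E$ and $b=1$, or $F=X$ and $b=c>0$. Then $0\le F\le1$, and $F_{t'}\le F_{yy}+GF_y-bF$. By (13) and (24), $F\le e^{-\gamma t}$ at $y=R$. Comparison gives
$$
F\le e^{-\sqrt b\,y/2}+e^{-\gamma t}+e^{-b(t'-t/2)}. \tag{28}
$$

It remains to bound $X=2w_2$ for $0<a\le1/3$. For $t'\ge3t/4$, the inequality $G_y\ge\frac23-E$ and (28) give $G\ge\frac23y-3$ on $[0,R]$. So (27) holds with $x=y-6$. By (14), (24) and (26),
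$$
R\le t^7+CJ_0(z,t')/\sqrt t .
$$
Together with (12) and (24) this yields
$$
X(R,t')\le CP_2\le\frac C{J_0}\le\frac C{R\sqrt t}.
$$
Since $X\le2$ and $X_{t'}\le X_{yy}+GX_y+\frac23X$, comparison on $[9,R]\times[3t/4,t]$ gives
$$
X\le\frac C{\sqrt t\,x}+\frac{18}{x^2}+\frac{2R^2}{x^2}\,e^{-\frac23(t'-3t/4)} .
$$
We conclude by setting $t'=t$. ∎

The factor $1/\sqrt t$ in the last bound is what decides the borderline case $a=1/3$.

## 6 Proof of the main result

**The wall layer.** Let $t_j\to\infty$. By local parabolic estimates, a subsequence of $(E,X)(y,t_j+t)$ converges locally uniformly on $[0,\infty)\times\mathbf R$, together with its $y$-derivative, to a solution of (15), (16). By Lemma 6, (25) and Proposition 11, the limit is admissible. Every $c\in[-1/3,1]$ occurs in (4), so this proves the existence part of Proposition 4.

By the uniqueness part, $(u_1,u_2)\to(-U,-cV)$ in $C^1$ on bounded intervals. By Proposition 11 the convergence is uniform for $y\le t^8$. In this range the arguments of $W_n$ and $W_3$ tend to zero. This proves (7) and (8) for $y\le t^8$.

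**The outer profiles.** Points with $y\ge t^8$ have labels $z\ge\zeta(t)$. For $z\ge e^{\sqrt t}$ we have $\xi\ge z$. By (17), the functions $w_i$ and their integrals over this region tend to zero. For the other labels we use (24).

Let $z_L$ be the label at which $\log P_1=L$. By (11), $\kappa_0=\kappa(z_0)$ satisfies
$$
\kappa_0^2=k\big(4t-\log(8\pi t)+2\big)+O(t^{-1}\log t). \tag{29}
$$
By (13), $\zeta(t)/z_0$ has a limit in $(0,1)$. For fixed $L$, (24) and (26) give
$$
Y(z_L,t)=O(t^7)+(1+o(1))\int_{\zeta(t)}^{z_L}J_0\,dz .
$$
We take $L'=\log P_1$ as the variable of integration, so that $dz=-dL'/\kappa$ and $P_2=e^{L'-2(1-a)t}$. The ratio $\kappa_0/\kappa$ is bounded, and it tends to $1$ for fixed $L'$. By dominated convergence,
$$
2\sqrt{kt}\,e^{-kt}\,Y(z_L,t)\to\int_L^\infty\frac{dL'}{(1+e^{L'})^n}=\eta_n\Big(\frac{e^L}{1+e^L}\Big).
$$
Up to a uniform error $o(1)$, $w_1$ equals the decreasing function $P_1/(1+P_1)$ of the label, and we have just located each level of this function. This proves (7) for $y\ge t^8$.

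For $1/3<a<1$ we argue in the same way with $L'=\log P_2$. At bounded $L'$ we now have $\kappa\sim2\sqrt{akt}$. The function $J_0$ is asymptotic to, and everywhere bounded by, $e^{(3a-1)t}e^{-L'}/(1+e^{L'})$. Since
$$
\int_L^\infty\frac{e^{-L'}\,dL'}{1+e^{L'}}=\eta_3\Big(\frac{e^L}{1+e^L}\Big),
$$
we obtain (8). For $a\le1/3$ and $z\ge\zeta$, (12) gives $P_2(z,t)\le P_2(\zeta,t)\le\zeta^{-12}$, and (8) follows again.

**The thickness.** We have $\delta=2\int_0^\infty w_1J\,dz$. Let $\Lambda=z_0$. The labels below $\zeta$ contribute at most $2t^7$, and those above $e^{\sqrt t}$ contribute $o(1)$. For the others, (24) gives $w_1J\le Ce^{kt}\min\{P_1,1/P_1\}$. So the labels with $|z-\Lambda|\ge1$ contribute $O(e^{kt-\gamma\Lambda})$ in total.

For $|z-\Lambda|\le1$ we apply Proposition 9. With $L=2t+\ell_1(z)$ it gives
$$
w_1J=e^{kt}\frac{e^L}{(1+e^L)^{n+1}}\big(1+O(\Lambda^{-3})\big).
$$
By (11) and (18), we have $L=O(\Lambda^{-5/4})$ at $z=\Lambda$, and $-dL/dz=\kappa_0+k(z-\Lambda)+O(\Lambda^{-5/4})$. Hence $z-\Lambda=-L/\kappa_0+O((1+|L|)\Lambda^{-2})$, and
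$$
-\frac{dz}{dL}=\frac1{\kappa_0}\Big(1+\frac{kL}{\kappa_0^2}+O\big((1+|L|)\Lambda^{-9/4}\big)\Big).
$$
For $n=1,2$,
$$
\int_{\mathbf R}\frac{e^L\,dL}{(1+e^L)^{n+1}}=\frac1n,\qquad \int_{\mathbf R}\frac{Le^L\,dL}{(1+e^L)^{n+1}}=-\frac{n-1}n .
$$
Therefore
$$
\delta(t)=\frac{2e^{kt}}{n\kappa_0}\Big(1-\frac{(n-1)k}{\kappa_0^2}+O(t^{-9/8})\Big),
$$
that is, $(2e^{kt}/n\delta)^2=\kappa_0^2+2(n-1)k+O(t^{-1/8})$. With (29) this gives (6), and Theorem 1 is proved. ∎

## 7 Appendix: Proof of Proposition 4

We enclose admissible solutions between stationary solutions of the scalar equation (15), and then show that the two bounds coincide. For $c<0$ the coupling through $G$ does not preserve order, and the second step needs quantitative estimates. The comparison arguments are versions of the classical sweeping and sliding methods.

### 7.1 The scalar equation

Fix $c\in[-1/3,1]$ and $b\in\{1,c\}$, with $b\ne0$. A *drift* is a continuous function $G(y,t)\ge0$ on $[0,\infty)\times\mathbf R$ for which $G-(1+c)y$ is bounded.

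**Lemma 12.** *Let $G$ be a drift. Let $F_1\ge0$ be a subsolution and $F_2\ge0$ a supersolution of (15) on $[y_0,\infty)\times\mathbf R$. Suppose that both are bounded by $C(1+y)^{-2}$, and that $F_1\le F_2$ at $y_0$. If $b>0$, assume that $F_1,F_2\le1$. If $b<0$, assume that $y_0=0$ and $F_2(0,t)=1$. Then $F_1\le F_2$.*

**Proof.** On a bounded interval, with bounded drift and a nonpositive zeroth order coefficient, the influence of the initial data decays exponentially. So the maximum principle holds there for bounded functions defined for all $t\in\mathbf R$. If $b>0$, we apply this to $F_1-F_2$ on $[y_0,y_1]$ and let $y_1\to\infty$.

Let $b<0$. We note first that if $N\ge0$ is bounded, $N_t\ge N_{yy}+GN_y-CN$ and $\inf_tN(0,t)>0$, then $N$ has a positive lower bound on every strip $[0,y_1]\times\mathbf R$. Indeed, for large $M$, a small multiple of $e^{-My}-e^{-M(y_1+1)}$ is a lower barrier on $[0,y_1+1]$. This applies in particular to $F_2$.

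Since $1+c\ge\frac23$, we can choose $y_*\ge0$ so that (27) holds for $y\ge y_1=y_*+3$. Let $\lambda\ge1$ be the least number for which $N=\lambda F_2-F_1\ge0$ on $[0,y_1]\times\mathbf R$. We have
$$
N_t-N_{yy}-GN_y\ge|b|(2-F_1-\lambda F_2)N+|b|\lambda(\lambda-1)F_2^2 ,
$$
and the coefficient of $N$ is at most $\frac23$. By (27), $-N\le Ce^{-\frac23(t-t_0)}(y-y_*)^{-2}$ for $y\ge y_1$ and every $t_0<t$. Thus $N\ge0$ everywhere.

If $\lambda>1$, then $N(0,t)\ge\lambda-1$, and so $N$ has a positive lower bound on $[0,y_1]\times\mathbf R$. This contradicts the minimality of $\lambda$. ∎

Let now $G(y)$ be a time independent drift with a bounded continuous derivative. Then (15) has a stationary solution $F=F_b[G]$ with $F(0)=1$, $0<F<2$ and $F=O(y^{-2})$. It lies between the subsolution $0$ and a supersolution. For $b>0$ we take $e^{-\sqrt b\,y}$. For $b<0$ we take the function that equals $2$ for $y\le y_*+3$ and $18(y-y_*)^{-2}$ beyond.

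With $A=\int_0^yG$, the equation and its integral over $[y,\infty)$ read
$$
(e^AF')'=be^AF(2-F),\qquad -F'-GF=\int_y^\infty F\,\big(G'+b(2-F)\big)\,dy'. \tag{30}
$$
For $b>0$ the first identity shows that $F'<0$ everywhere, and the second that $F'$ decays exponentially.

We also need the response of $F_b[G]$ to a change of drift. Let $b>0$ and $G(0)=0$, and let $\Gamma\ge0$ be bounded, with a bounded continuous derivative. Put $Z=1-F_b[G]$ and $\hat Z=1-F_b[G+\Gamma]$. By Lemma 12, $\varphi=\hat Z-Z\ge0$. It satisfies
$$
\varphi''+G\varphi'-b(Z+\hat Z)\varphi+\Gamma\hat Z'=0,\qquad\varphi(0)=0 .
$$
Let $\rho\ge0$ be a polynomial in $Z$ that vanishes at $y=0$. Multiplying by $\rho$ and integrating by parts, we get
$$
\int_0^\infty\varphi\,\big(-\rho''+(G\rho)'+2bZ\rho\big)\,dy\le\int_0^\infty\Gamma\rho\hat Z'\,dy. \tag{31}
$$

### 7.2 The envelopes

Take two admissible solutions, and write $U=1-E$ and $V=1-X$ for either of them. Let $S_+(y)$ and $S_-(y)$ be the supremum and the infimum of $G_y=U+cV$ over both solutions and all $t\in\mathbf R$. These functions are nonnegative and equal $1+c+O(y^{-2})$. They are continuous, by the local gradient estimate. So $G_\pm=\int_0^yS_\pm$ are drifts, and $G_-\le G\le G_+$. Set
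$$
U_\pm=1-F_1[G_\pm],\qquad V_\pm=1-F_c[G_\pm].
$$
A decreasing stationary solution of (15) is a supersolution for every larger drift, and a subsolution for every smaller one. Lemma 12 therefore gives
$$
U_-\le U\le U_+,\qquad V_-\le V\le V_+, \tag{32}
$$
where for $c<0$ the second pair of inequalities still requires a proof that $V_\pm'>0$. Once we know this, and that $G_+=G_-$, the uniqueness, time independence and monotonicity in Proposition 4 all follow from (32).

### 7.3 The case $c\ge0$

Let $\Gamma=G_+-G_-$, and suppose that $\bar\Gamma=\sup\Gamma>0$. We use (31) with $G=G_-$ and $\rho=Z$. For $y>0$,
$$
-\rho''+(G\rho)'+2bZ\rho=b(1+Z^2)+2GZ'+G'Z>b .
$$
The right hand side of (31) is at most $\bar\Gamma\int\hat Z\hat Z'=\bar\Gamma/2$. Thus $b\int\varphi<\bar\Gamma/2$. By (32),
$$
\bar\Gamma\le\int_0^\infty(U_+-U_-)+c\int_0^\infty(V_+-V_-)<\bar\Gamma ,
$$
a contradiction. Hence $G_+=G_-$.

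### 7.4 The case $-1/3\le c<0$

We write $a=-c$. Admissibility gives $V\le U$ and $U\ge0$, so that
$$
S_+\ge S_-\ge(1-a)U_-\ge\tfrac23U_- . \tag{33}
$$

**Bound on $U_-$.** Let $E_-=1-U_-$ and $q=-E_-'/E_->0$. By (30), $q\ge G_-$. We have $q'=q^2-G_-q-2+E_-$. By (33), $S_-+E_-\ge\frac23$. So $r=q'-\frac13$ satisfies
$$
r'=(2q-G_-)q'-(S_-+E_-)q\le(2q-G_-)r .
$$
If $r$ were negative at some point, then from there on $r'\le qr<0$, that is, $(rE_-)'\le0$. This forces $r\to-\infty$, which is incompatible with $q>0$. Hence $q'\ge\frac13$, and $q(0)^2=1+q'(0)\ge\frac43$. We conclude that
$$
(E_-')^2\ge\tfrac43E_-^2,\qquad E_-(y)\le\bar E(y):=\exp\Big(-\frac{2y}{\sqrt3}-\frac{y^2}6\Big). \tag{34}
$$

**Monotonicity of $V_\pm$.** Let $G=G_\pm$ and $F=F_c[G]$. By (30), $e^AF'$ is strictly decreasing, so it suffices to show that $F'(0)<0$.

Suppose not. Then $F$ has a maximum at some $y_0\ge0$, with $F'(y_0)=0$ and $F(y_0)\ge1$. Beyond $y_0$ we have $F'<0$, hence $F''\ge-aF(2-F)\ge-\frac13$. Therefore $F(y_0+s)\ge1-s^2/6$. By (33) and (34),
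$$
G'-a(2-F)\ge\tfrac13(F-2\bar E).
$$
We evaluate the second identity in (30) at $y_0$, and use that $\bar E$ is decreasing. With $d(s)=1-s^2/6-\bar E(s)$ we obtain
$$
0\ge\int_0^\infty\Big[\big(F(y_0+s)-\bar E(s)\big)^2-\bar E(s)^2\Big]ds\ge\int_0^\infty d_+^2\,ds-\int_0^\infty\bar E^2\,ds . \tag{35}
$$
From $e^{-s^2/3}\le1-s^2/3+s^4/18$ we get
$$
\int_0^\infty\bar E^2\,ds\le\frac{\sqrt3}4\Big(1-\frac18+\frac3{64}\Big)<0.4 .
$$
The function $d$ is concave, $d(0)=0$, and its values at $s=\frac14,\frac24,\dots,\frac94$ exceed
$$
0.248,\quad0.419,\quad0.523,\quad0.566,\quad0.557,\quad0.503,\quad0.409,\quad0.282,\quad0.124 .
$$
Call these numbers $d_1,\dots,d_9$, and let $d_0=0$. By concavity $d$ lies above their piecewise linear interpolant, so that
$$
\int_0^\infty d_+^2\,ds\ge\frac1{12}\sum_{j=0}^8\big(d_j^2+d_jd_{j+1}+d_{j+1}^2\big)>0.405 .
$$
This contradicts (35). Hence $V_\pm'>0$, and (32) holds. In particular $V\ge0$, and so $S_\pm\le1$.

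**The shift.** The difference $G_+-G_-$ is bounded. By (33) there is therefore a least $h\ge0$ such that
$$
G_+(y)\le G_-(y+h)\qquad\text{for all }y\ge0. \tag{36}
$$
We suppose that $h>0$, and estimate the effect of this shift on each component.

For the second component, (36) shows that $1-V_-(\cdot+h)$ is a subsolution for the drift $G_+$. By Lemma 12,
$$
V_+(y)\le V_-(y+h). \tag{37}
$$

For the first component we need a better bound. Since $S_-\le1$, we have $G_+\le G_-+h$. Therefore $U_+\le\hat U:=1-F_1[G_-+h]$. We apply (31) with $G=G_-$, $\Gamma=h$ and $\rho=1-E_-^2$. By (33) and (34),
$$
\begin{aligned}
-\rho''+(G_-\rho)'+2U_-\rho&=2(E_-')^2+2E_-^2(2-E_-)-4G_-E_-E_-'+(S_-+2U_-)(1-E_-^2)\\
&\ge\tfrac83\big(1-E_-+\tfrac32E_-^2+\tfrac14E_-^3\big)\ge\tfrac{20}9 .
\end{aligned}
$$
The right hand side of (31) is at most $h\int(1-(1-\hat U)^2)\hat U'=\frac23h$. Hence
$$
\int_0^\infty(\hat U-U_-)\,dy\le\theta:=\tfrac3{10}h .
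$$
To localize this bound, let
$$
\Xi(y)=\int_0^y(\hat U-U_-)-\int_y^{y+\theta}U_- ,\qquad \Xi'(y)=\hat U(y)-U_-(y+\theta).
$$
Then $\Xi(0)<0$ and $\Xi(\infty)\le0$. Since $G_-(y+\theta)\le G_-(y)+h$, the function $E_-(\cdot+\theta)$ is a supersolution for the drift $G_-+h$. By Lemma 12, if $\Xi'\ge0$ at some point, then $\Xi'\ge0$ from that point on. So $\Xi\le0$ everywhere. As $U_-$ is increasing, this gives
$$
\int_0^y(U_+-U_-)\le\frac3{10}\int_y^{y+h}U_- . \tag{38}
$$

**Conclusion.** Let $M=\min\{V_+,U_-\}$. By (32) and (33), $S_-\ge U_--aM$ and $S_+\le U_+-aV_-$. By (37), $V_-(y)\ge M(y-h)$ for $y\ge h$. Therefore
$$
\begin{aligned}
G_-(y+h)-G_+(y)&\ge\int_y^{y+h}U_--\int_0^y(U_+-U_-)-a\int_{(y-h)_+}^{y+h}M\\
&\ge\Big(1-\frac3{10}-2a\Big)\int_y^{y+h}U_-\ \ge\ \frac1{30}\int_0^hU_- ,
\end{aligned}
$$
where we used (38), the bound $M\le U_-$ and the monotonicity of $U_-$. The last expression is positive and does not depend on $y$. Since $G_-$ is Lipschitz, (36) then holds with a smaller $h$, a contradiction. Hence $h=0$ and $G_+=G_-$. This completes the proof of Proposition 4. ∎
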